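\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Pleth}{\mathrm{Pleth}}

\title[Tensor Powers and Plethories]
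{Tensor Powers, Plethories, and Integer-Valued Polynomials over Integrally Closed Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott asked for which domains $D$ the ring $\Int(D)$ of integer-valued
polynomials is a plethory, and for which it represents the right adjoint
of the inclusion of a full subcategory of $D$-algebras.  We answer both
questions for all integrally closed domains.  Each property is
equivalent to bijectivity of $\Int(D)\otimes_D\Int(D)\to\Int(D^2)$, to
bijectivity of the analogous map in every number of variables, and to an
explicit condition on ramification and residue fields near the primes at
which $\Int(D)$ has denominators.  Injectivity alone is equivalent to
local principality of those primes.  No finiteness hypothesis is needed,
and $\Int$ is not assumed to commute with localization.  Intersections of
convergent sequences of discrete valuation rings give almost Dedekind
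domains for which $\Int(D)$ is locally free but is not a plethory.  A
pseudo-valuation domain shows that surjectivity in every number of
variables does not suffice either.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper solves, for integrally closed domains, the problems of Elliott
on tensor powers and plethory structures of rings of integer-valued
polynomials \cite{ElliottBirings}.  Let $D$ be a domain with quotient
field $K$.  Write $\Int(D^r)$ for the ring of polynomials in
$K[X_1,\dots,X_r]$ that map $D^r$ into $D$, and put $\Int(D)=\Int(D^1)$.
There is a canonical homomorphism
\[
 \theta_r:\Int(D)^{\otimes r}\longrightarrow\Int(D^r),\qquad
 f_1\otimes\dots\otimes f_r\longmapsto f_1(X_1)\cdots f_r(X_r),
\]
and $D$ is \emph{polynomially composite} if every $\theta_r$ is bijective.
In that case the substitutions $f\mapsto f(X+Y)$ and $f\mapsto f(XY)$
make $W(A)=\Hom_{D\text{-alg}}(\Int(D),A)$ a $D$-algebra for every
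$D$-algebra $A$, and $\Int(D)$ is a plethory in the sense of Borger and
Wieland \cite{BW}.  For $D=\Z$, the functor $W$ is right adjoint to the
inclusion of binomial rings into rings.

Elliott proved that Krull domains are polynomially composite.  More
generally, so are the Pr\"ufer $v$-multiplication domains with
$\Int(D)_\m=\Int(D_\m)$ for all maximal ideals $\m$
\cite{ElliottUniversal,ElliottT,ElliottBirings}.  Assuming that $\Int(D)$
is flat, he showed that it is a plethory exactly when $f(X+Y)$ and
$f(XY)$ lie in the image of $\theta_2$ for all $f\in\Int(D)$
\cite[Theorem~4]{ElliottBirings}.  The plethories that represent right
adjoints of full inclusions are studied in \cite{ElliottIdempotent}.

Negative results are recent.  Ma found a Noetherian domain, not
integrally closed, over which $\Int(D)$ is not flat \cite{Ma}.  Tran and
Nguyen separated weak from almost polynomial completeness \cite{TN},
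which implies that $\theta_r$ need not be surjective.  These results
answer Problems~19 and~22 of the list \cite{CFFG}; further problems from
that list are settled in \cite{Rethlas}.  Since counterexamples exist,
what remains is to classify the domains with the properties in question.

\begin{question}\label{q:E}
For which domains $D$ do the following statements hold?
\begin{enumerate}
\item $D$ is polynomially composite.
\item $\Int(D)$ is a plethory whose unit is the inclusion of $D[X]$.
\item $\Int(D)$ represents a right adjoint of the inclusion of some full
      subcategory of the category of $D$-algebras.
\item Statement \textup{(ii)} holds, and both $W$ and its left adjoint
      $\Int(D)\odot_D-$ take only torsion-free values.
\end{enumerate}
\end{question}

Parts (i) and (ii) are the classification forms of
\cite[Problems~20 and~21]{CFFG}.  Parts (iii) and (iv) are
\cite[Problems~2 and~16]{ElliottBirings}.

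Following \cite{CLT}, a prime $\p$ is an \emph{int prime} if
$\Int(D)\not\subseteq D_\p[X]$.  We call a maximal ideal $\m$
\emph{uniform} if there are a prime power $q$ and elements
$0\ne\pi\in\m$ and $s\in D\setminus\m$ such that
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $s(a^q-a)\in\pi D$ for every $a\in D$;
\item for every $g\in D\setminus\m$, some maximal ideal $N$ satisfies
      $\pi\in N$, $g\notin N$, and $|D/N|=q$.
\end{enumerate}
The choice $N=\m$ is allowed in (U2).  Thus $\pi$ is a local generator of
every prime near $\m$ that contains it, and the residue fields that
accumulate at $\m$ have a largest member $\F_q$.

Our main result is that, for integrally closed $D$, each of (i), (ii),
and (iii) holds if and only if every int prime is uniform
(Theorems~\ref{thm:main} and~\ref{thm:adjoint}).  It is enough to test
bijectivity of $\theta_2$.  Part (iv) is answered in
Corollary~\ref{cor:torsionfree}.  We also prove that $\theta_2$ is
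injective if and only if every int prime is locally principal
(Theorem~\ref{thm:injective}).

The main difficulty is that a plethory structure does not visibly make
$\Int(D)$ flat, and $\Int(D)_\m$ need not be determined by $D_\m$.  We
therefore work with the fiber $\Int(D)/\m\Int(D)$.  An explicit
polynomial controls its local ring at the origin.  When $\Int(D)$ is a
plethory, the fiber is a Hopf algebra, and this one local ring is enough
to force uniformity.

Let $\Inj$, $\Surj$, and $\Pleth$ be the classes of integrally closed
domains for which all $\theta_r$ are injective, all $\theta_r$ are
surjective, and $\Int(D)$ is a plethory, respectively.  Together with two
families of examples, the theorems give
\begin{equation}\label{eq:classes}
 \Pleth=\Inj\cap\Surj,\qquad \Inj\not\subseteq\Surj,\qquad
 \Surj\not\subseteq\Inj.
\end{equation}
The first noninclusion already occurs for almost Dedekind domains.  In
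particular, the localization hypothesis cannot be dropped from Elliott's
theorem on Pr\"ufer $v$-multiplication domains.

Section~\ref{sec:tools} constructs the separating polynomial and records
the facts on Hopf algebras.  Section~\ref{sec:injective} treats
injectivity, and Section~\ref{sec:uniform} proves the uniformity
criterion.  The examples are in Section~\ref{sec:examples}, and
Section~\ref{sec:answers} assembles the answers.  From now on, \emph{$D$
is an integrally closed domain that is not a field}, and $B=\Int(D)$.
We do not classify domains that are not integrally closed.  Our general
reference is \cite{CC}.

\section{Denominators, separation, and Hopf fibers}\label{sec:tools}

We first bound the denominators of integer-valued polynomials.  The bound
is then used to divide $X$ by a prescribed denominator near the origin.

\subsection{Denominators and int primes}

For $n\geq2$, put $F_n=X^n-X$, and let $\fa_n$ be the ideal generated by
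the values $F_n(a)$ with $a\in D$.  A prime $\p\supseteq\fa_n$ is maximal
and has at most $n$ residue classes.  Since $F_n(a)=a(a^{n-1}-1)$, it
satisfies
\begin{equation}\label{eq:an}
 \fa_nD_\p=\p D_\p.
\end{equation}

The next lemma combines integral closedness with the usual Vandermonde
argument; compare \cite[Section~I.3]{CC} and \cite{Rush}.

\begin{lemma}\label{lem:denominators}
\leavevmode
\begin{enumerate}
\item Given $d,r\geq1$, there are $n\geq2$ and $e\geq1$ such that
      $c\,\fa_n^e\subseteq D$ for every coefficient $c$ of every
      $G\in\Int(D^r)$ of degree at most $d$ in each variable.
\item If $c\,\fa_n^e\subseteq D$ and $c\notin D_\p$, then $\p$ is an int
      prime containing $\fa_n$.
\end{enumerate}
In particular, int primes are maximal and have finite residue fields.  If
$\p$ is not an int prime, then $\Int(D^r)\subseteq D_\p[X_1,\dots,X_r]$.
\end{lemma}

\begin{proof}
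Put $\Delta=\prod_{0\leq i<j\leq d}(X^j-X^i)$ and $n=d!+1$.  For $a\in D$,
evaluate $G$ on $\{1,a,\dots,a^d\}^r$ and apply Cramer's rule in each
variable.  This gives $c\,\Delta(a)^r\in D$.  Every factor of $\Delta$
divides $F_n^d$ in $\Z[X]$, so $cF_n(a)^e\in D$ for some $e$ depending
only on $d$ and $r$.  If $b_1,\dots,b_e$ are values of $F_n$, then
$(cb_1\cdots b_e)^e=\prod_i(cb_i^e)\in D$.  Hence $cb_1\cdots b_e\in D$,
which proves (i).  In (ii), the inclusion $\fa_n\subseteq\p$ is clear, and
$cF_n^e$ lies in $B$ but not in $D_\p[X]$.
\end{proof}

A maximal ideal $N$ is \emph{locally principal} if $ND_N=\pi D_N$ for some
$\pi$.  In that case,
\begin{equation}\label{eq:pole}
 c\notin D_N,\quad c\pi^e\in D_N
 \quad\Longrightarrow\quad
 cD_N=\pi^{-j}D_N\ \text{ for some }1\leq j\leq e.
\end{equation}
Indeed, if $j$ is least with $c\pi^j\in D_N$, then $c\pi^j$ is a unit.

\subsection{A separating polynomial}

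The element $t$ below may have poles of different orders at infinitely
many primes.  One polynomial handles all of them.

\begin{lemma}\label{lem:separation}
Let $t\in K$ satisfy $t\,\fa_n^e\subseteq D$.  Assume that
$t\,\fa_n\subseteq D_N$ for every maximal ideal $N$ that is not locally
principal.  Then there is $u\in B$ with $u(0)=1$ and $tXu\in B$.
\end{lemma}

\begin{proof}
Put $E=e!$ and define polynomials over $K$ by
\[
 y_0=X^E,\qquad y_{j+1}=t\,y_j(1-y_j^{\,n-1})^{eE}\quad(0\leq j<E),\qquad
 u=\prod_{j=0}^{E-1}(1-y_j^{\,n-1})^{eE}.
\]
Then $u(0)=1$ and $y_E=t^EX^Eu$.  We claim that $y_0,\dots,y_E\in B$.  Fix
$a\in D$ and a maximal ideal $N$, and put $b_j=y_j(a)$.  We must show that
$b_j\in D_N$.

Suppose first that $t\,\fa_n\subseteq D_N$.  By \eqref{eq:an}, we have
$F_n(D_N)\subseteq\fa_nD_N$.  Since
$b_{j+1}=-tF_n(b_j)(1-b_j^{\,n-1})^{eE-1}$, induction gives $b_j\in D_N$.

Otherwise $ND_N=\pi D_N$ is principal, $t\notin D_N$, and
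$N\supseteq\fa_n$.  By \eqref{eq:an} and \eqref{eq:pole}, the element
$\sigma=t^{-1}$ generates $\pi^dD_N$ for some $1\leq d\leq e$.  We show by
induction that, for $0\leq j\leq E$,
\begin{equation}\label{eq:alternative}
 b_j\in\sigma^{E-j}D_N
 \qquad\text{or}\qquad
 b_jD_N=\sigma^iD_N\ \text{ for some }i\geq0.
\end{equation}
Either $a\in\sigma D_N$, or $aD_N=\pi^lD_N$ with $l<d$.  Since $d$ divides
$E$, this proves \eqref{eq:alternative} for $j=0$.  Let $j<E$.  The first
alternative passes from $b_j$ to $b_{j+1}$.  If the second holds with
$i\geq1$, then $b_{j+1}D_N=\sigma^{i-1}D_N$.  If $b_j$ is a unit, then
$1-b_j^{\,n-1}\in\pi D_N$, and so
$b_{j+1}\in\sigma^{-1}\pi^{eE}D_N\subseteq\sigma^{E-1}D_N$.  This proves
\eqref{eq:alternative}, and hence the claim.

It follows that $u\in B$ and $(tXu)^E=y_Eu^{E-1}\in B$.  The values of
$tXu$ on $D$ are therefore integral over $D$, so $tXu\in B$.
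\end{proof}

Fix a maximal ideal $\m$, and set
\begin{equation}\label{eq:fiber}
 k=D/\m,\quad H=B/\m B,\quad B_0=\{f\in B:f(0)=0\},\quad
 \MM=\m+B_0,\quad S=B_\MM/\m B_\MM.
\end{equation}
Thus $S$ is the local ring of the fiber $H$ at the origin.  Let $\n$ be
its maximal ideal, and write $x$ for the class of $X$ in $H$ or in $S$.
Since $B=D\oplus B_0$, we have $\n=(B_0)_\MM/\m(B_0)_\MM$.

Let $t$ and $u$ be as in Lemma~\ref{lem:separation}.  For $g\in B_0$,
composition gives $tg\,u(g)\in B_0$ and $u(g)\in B\setminus\MM$.  Hence
\begin{equation}\label{eq:stable}
 t\,(B_0)_\MM\subseteq(B_0)_\MM,
\end{equation}
and multiplication by $t$ induces an $S$-linear endomorphism of $\n$.

\subsection{Plethories and their fibers}

Put $W(A)=\Hom_{D\text{-alg}}(B,A)$, and define
$\varepsilon_A:W(A)\to A$ by $z\mapsto z(X)$.  A \emph{compatible biring
structure} on $B$ is a lift of $W$ to a functor with values in
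$D$-algebras for which every $\varepsilon_A$ is a homomorphism
\cite[Proposition~3]{ElliottBirings}.  Every such structure extends
uniquely to a plethory structure with unit $D[X]\subseteq B$
\cite[Proposition~7]{ElliottBirings}; equivalently, $W$ becomes a comonad
with counit $\varepsilon$.  We therefore say that $B$ \emph{is a plethory}
if it has a compatible biring structure.

In that case, Yoneda's lemma gives homomorphisms
$\Delta^+,\Delta^\times:B\to B\otimes_DB$ with
\[
 \Delta^+(X)=X\otimes1+1\otimes X,\qquad \Delta^\times(X)=X\otimes X,
\]
and $\Delta^+$ makes $B$ a Hopf algebra.  Its augmentation kills $X$, so
it is evaluation at $0$.  Consequently $H$ is a Hopf algebra over $k$,
the element $x$ is primitive, and $S$ is the local ring of $H$ at the
augmentation ideal.

We use the following standard facts.  A commutative Hopf algebra over a
field is the directed union of its finitely generated Hopf subalgebras,
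and it is faithfully flat over every Hopf subalgebra
\cite[Sections~3.3 and~14.1]{Waterhouse}.  If $H'$ is a finitely generated
commutative Hopf algebra over a perfect field, then $H'_{\mathrm{red}}$ is
smooth.  Moreover, $H'$ itself is smooth if its local ring at the
augmentation ideal is regular \cite[Chapter~1]{Milne}.

\begin{lemma}\label{lem:hopf}
Let $H$ be a commutative Hopf algebra over a finite field $k$, let
$(S,\n)$ be its local ring at the augmentation ideal, and let $x\in H$ be
primitive.
\begin{enumerate}
\item For every $S$-linear map $\varphi:\n\to\n$, there are $h\in S$ and
      $r\geq1$ with $(\varphi-h)^r(x)=0$.
\item If $\n=0$, then $H$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S$ is flat over the local ring $C=k[x]_{(x)}$ of the Hopf
subalgebra $k[x]$.  Put $y=\varphi(x)$.  If $x$ is algebraic over $k$,
then $C\cong k[X]/(X^l)$ for some $l\geq1$, and
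$x^{l-1}y=\varphi(x^l)=0$.  By flatness, the annihilator of $x^{l-1}$ in
$S$ is $xS$.  Thus $y=hx$ for some $h\in S$, as required.

If $x$ is transcendental, it is a nonzerodivisor of $S$.  Since
$x\varphi(z)=zy$ for $z\in\n$, the map $\varphi$ is multiplication by
$y/x$.  From $\varphi^j(x)\in S$ we obtain $y^j\in x^{j-1}S$ for all
$j\geq1$.  Choose a finitely generated Hopf subalgebra whose local ring
$S'\subseteq S$ contains $x$ and $y$.  Faithful flatness gives
$y^j\in x^{j-1}S'$.  The ring $S'_{\mathrm{red}}$ is regular local, hence
a completely integrally closed domain, and $x$ is nonzero in it.
Therefore $(y-hx)^r=0$ for some $h\in S'$ and $r\geq1$.  This gives
$(\varphi-h)^r(x)=0$ and proves (i).

If $S=k$, then every finitely generated Hopf subalgebra has local ring
$k$ at its augmentation ideal, and so is smooth.  Their union is reduced.
\end{proof}

\section{Injectivity and local principality}\label{sec:injective}

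We now show that an int prime that is not locally principal obstructs
both injectivity of $\theta_2$ and the existence of a plethory structure.
In each case the obstruction is the following lemma.  Testing membership
in $\m B$ in this way goes back to \cite[Section~2]{ElliottT}, and was
used in \cite{Ma}.

\begin{lemma}\label{lem:obstruction}
Let $\m$ be a maximal ideal with finite residue field, put $R=D_\m$, and
let $t\in K\setminus R$ satisfy $t\,\m R\subseteq\m R$.  Suppose that
$w\in B[t]$ and $w(0)=\alpha(t-\lambda)^r$, where $\alpha\in R^\times$,
$\lambda\in R$, and $r\geq0$.  Then $wX\notin\m B$.
\end{lemma}

\begin{proof}
The ideal $\m R$ is also an ideal of $R[t]$.  Since $t$ is not integral
over $R$, its class in $R[t]/\m R$ is transcendental over $k=D/\m$.  Thus
$\m R$ is prime in $R[t]$.  Choose a valuation ring $(V,\m_V)$ of $K$ that
dominates $R[t]_{\m R}$.  Then $w(0)$ is a unit of $V$, and the powers of
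$t$ have distinct residues.

Assume that $wX=\sum_i m_ig_i$ with $0\ne m_i\in\m$ and $g_i\in B$.
Subtracting the value at $0$, we may assume that $g_i(0)=0$.  Let $a$ be
one of the $m_i$ that divides all the others in $V$.

Let $g\in B$.  Since $B\subseteq\Int(R)$ \cite[Proposition~I.2.2]{CC} and
$at^j\in R$, we have $g(at^j)\in R$ for all $j\geq0$.  Lagrange
interpolation at powers of $t$ gives $g(aX)\in V[X]$.  The reduction of
$g(aX)$ takes values in the finite field $k$ at infinitely many points,
so it is constant.  In particular, $g(a)\equiv g(0)\pmod{\m_V}$.  The
same congruence follows for all $g\in B[t]$.

Hence $w(a)\in V^\times$ and $g_i(a)\in\m_V$.  Evaluation at $a$ now gives
$aw(a)\in a\m_V$, a contradiction.
\end{proof}

This yields the criterion for injectivity.  It also shows that the
flatness hypothesis in Elliott's theorem is a necessary condition.

\begin{theorem}\label{thm:injective}
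The following conditions are equivalent.
\begin{enumerate}
\item Every int prime of $D$ is locally principal.
\item $B_\m$ is a free $D_\m$-module for every maximal ideal $\m$.
\item $B$ is flat over $D$.
\item $\theta_r$ is injective for every $r$.
\item $\theta_2$ is injective.
\end{enumerate}
These conditions hold whenever $B$ is a plethory.
\end{theorem}

\begin{proof}
Assume (i).  If $\m$ is not an int prime, then $B_\m=D_\m[X]$.  Otherwise
write $\m D_\m=\pi D_\m$.  The coefficients of $X^d$ in the elements of
$B_\m$ of degree at most $d$ form a module between $D_\m$ and some
$\pi^{-e}D_\m$, by Lemma~\ref{lem:denominators}.  This module is cyclic by
\eqref{eq:pole}.  Thus $B_\m$ has a basis with one polynomial of each
degree, proving (ii).  Clearly (ii) implies (iii).  If $B$ is flat, its
tensor powers are torsion-free; since $\theta_r\otimes_DK$ is bijective,
(iv) follows.  Finally, (iv) implies (v).

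Suppose now that (i) fails.  We show that $\theta_2$ is not injective and
that $B$ is not a plethory.  Let $\mathcal Z$ be the set of maximal ideals
that are not locally principal.  By Lemma~\ref{lem:denominators}, there is
$c\in K$ with $c\,\fa_n^e\subseteq D$ and $c\notin D_N$ for some
$N\in\mathcal Z$.  Let $j\geq0$ be largest such that
$c\,\fa_n^j\not\subseteq D_\m$ for some $\m\in\mathcal Z$.  Fix such an
$\m$, and choose $t\in c\,\fa_n^j\setminus D_\m$.

By maximality of $j$, the element $t$ satisfies the hypotheses of
Lemma~\ref{lem:separation}.  Moreover $\m\supseteq\fa_n$, so
$t\,\m D_\m=t\,\fa_nD_\m$ is an ideal of $D_\m$.  It is proper because
$\m\in\mathcal Z$.  Thus Lemma~\ref{lem:obstruction} applies to $\m$ and
$t$.  We use the notation \eqref{eq:fiber}.

Suppose that $\theta_2$ is injective, and put $g=Xu$, with $u$ given by
Lemma~\ref{lem:separation}.  Both $g$ and $tg$ lie in $B$, and
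$tg\otimes g=g\otimes tg$.  Reducing this equality to $H\otimes_kH$, we
find that $g\in\m B$, or that $(t-\lambda)g\in\m B$ for some
$\lambda\in D$.  Either conclusion contradicts
Lemma~\ref{lem:obstruction}.

Suppose instead that $B$ is a plethory.  Apply Lemma~\ref{lem:hopf}(i) to
the endomorphism of $\n$ given by \eqref{eq:stable}, and lift $h$ to
$f_1/f_2\in B_\MM$.  Then $(t-f_1/f_2)^rX\in\m B_\MM$.  Hence
$f_3(f_2t-f_1)^rX\in\m B$, where $f_2,f_3\in B\setminus\MM$.  This again
contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

\section{The uniformity criterion}\label{sec:uniform}

Local principality concerns one prime at a time.  A plethory structure
also constrains the neighboring primes, and we now identify that
constraint.

\subsection{Plethories and tensor powers}

If $(q,\pi,s)$ satisfies (U1), then
\begin{equation}\label{eq:unramified}
 ND_N=\pi D_N\qquad\text{for every prime $N$ with $\pi\in N$ and $s\notin N$},
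\end{equation}
because $s(a^{q-1}-1)$ is a unit of $D_N$ for $a\in N$.  In particular,
uniform primes are locally principal.  We begin with necessity.

\begin{proposition}\label{prop:necessity}
If $B$ is a plethory, then every int prime $\m$ is uniform.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:injective}, all int primes are locally principal.
Choose $\pi\in\m$ with $\m D_\m=\pi D_\m$.  Let $t\notin D_\m$ be a
coefficient of an element of $B$, with $t\,\fa_n^e\subseteq D$.  A maximal
ideal $N$ that is not locally principal is not an int prime, so
$t\in D_N$.  Hence Lemma~\ref{lem:separation} applies to $t$.  By
\eqref{eq:pole} we have $t^{-1}\in\m D_\m$, so \eqref{eq:stable} gives
$\n=0$.  Thus $H$ is reduced by Lemma~\ref{lem:hopf}(ii).

Since $F_n^e=t^{-1}(tF_n^e)\in\m B_\m$, the element $x\in H$ is algebraic
over $k$.  Its minimal polynomial $P$ is separable, because $H$ is reduced
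and $k$ is finite.  The maps induced by $\Delta^+$ and $\Delta^\times$
show that $P(X+Y)$ and $P(XY)$ vanish in
\[
 k[X,Y]/(P(X),P(Y))=k[x]\otimes_kk[x]\subseteq H\otimes_kH.
\]
The roots of $P$ in an algebraic closure of $k$ are therefore closed under
addition and multiplication.  They include $k$, as is seen by evaluating
at elements of $D$.  Hence they form a finite field $\F_q$, and
\begin{equation}\label{eq:minpoly}
 P=X^q-X.
\end{equation}
It follows that $X^q-X\in\pi B_\m$, which gives (U1) for some
$s\notin\m$.

Assume that (U2) fails for some $g\notin\m$.  Let $p$ be the
characteristic of $k$, choose $s'\notin\m$ with $s'p\in\pi D$, and put
$g'=gss'$.  If a maximal ideal contains $\pi$ but not $g'$, its residue
field is isomorphic to a proper subfield of $\F_q$.  Let $Q\in\Z[X]$ be a
monic lift of $\prod(X-\alpha)\in\F_p[X]$, where $\alpha$ runs through the
union of the proper subfields of $\F_q$.  Then $\deg Q<q$.

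For $a\in D$, the element $b=g'Q(a)$ lies in every maximal ideal
containing $\pi$.  Thus $b^{q-1}-1$ is a unit modulo $\pi$, and (U1) gives
$sb\in\pi D$.  We conclude that $sg'Q\in\pi B$.  Hence $Q(x)=0$ in $H$,
contrary to \eqref{eq:minpoly}.
\end{proof}

For the converse we use the classical Fermat polynomials
\cite[Section~II.2]{CC}.  We test them at a neighboring prime, since the
residue field of $\m$ itself may be too small.

\begin{proposition}\label{prop:sufficiency}
If $\m$ is uniform, then $(\theta_r)_\m$ is surjective for every $r$.
\end{proposition}

\begin{proof}
Let $(q,\pi,s)$ satisfy (U1) and (U2), and put $R=D_\m$.  Define elements
of $B$ by
\begin{equation}\label{eq:fermat}
 \Phi=s(X^q-X)/\pi,\qquad \Phi_0=X,\qquad \Phi_{l+1}=\Phi\circ\Phi_l.
\end{equation}
Let $\Lambda$ be the $R$-algebra generated by all $\Phi_l(X_i)$.  It
contains $R[X_1,\dots,X_r]$ and lies in the image of $(\theta_r)_\m$.  The
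relations $\Phi_l^q=\Phi_l+(\pi/s)\Phi_{l+1}$ show that $\Lambda$ is
spanned by the monomials in the $\Phi_l(X_i)$ with all exponents less than
$q$.

Let $G\in\Int(D^r)$.  By Lemma~\ref{lem:denominators}, there is a least
$j\geq0$ with $\pi^jG\in\Lambda$.  Suppose that $j\geq1$.  Clearing
denominators, we can write
\begin{equation}\label{eq:digits}
 g\pi^jG=\Gamma\bigl(\Phi_l(X_i):0\leq l\leq L,\ 1\leq i\leq r\bigr),
\end{equation}
where $g\in D\setminus\m$ and $\Gamma$ is a polynomial over $D$ of degree
less than $q$ in each variable.  By minimality of $j$, some coefficient
$\gamma$ of $\Gamma$ lies outside $\m$.  Use (U2) to choose $N$ with
$\pi\in N$, $s\gamma\notin N$, and $|D/N|=q$.

We claim that $a\mapsto(\Phi_0(a),\dots,\Phi_L(a))$ maps $D$ onto
$(D/N)^{L+1}$.  By \eqref{eq:unramified}, $ND_N=\pi D_N$.  If
$(a-b)D_N=\pi^iD_N$ with $i\geq1$, then
$(a^q-b^q)/(a-b)\equiv qa^{q-1}\equiv0\pmod N$, and therefore
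$(\Phi(a)-\Phi(b))D_N=\pi^{i-1}D_N$.  It follows that elements incongruent
modulo $N^{L+1}$ have distinct images.  Since $|D/N^{L+1}|=q^{L+1}$, the
claim follows.

The reduction of $\Gamma$ modulo $N$ is nonzero and has degree less than
$q$ in each variable, so it is not the zero function.  By the claim, the
right side of \eqref{eq:digits} takes a value outside $N$.  All values of
the left side lie in $\pi D\subseteq N$.  This contradiction shows that
$j=0$.
\end{proof}

The two propositions give the main theorem.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item $D$ is polynomially composite.
\item $\theta_2$ is bijective.
\item $\Int(D)$ is a plethory.
\item Every int prime of $D$ is uniform.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).  If (ii) holds, then $B$ is flat by
Theorem~\ref{thm:injective}, and $f(X+Y)$ and $f(XY)$ lie in the image of
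$\theta_2$ for all $f\in B$.  Thus \cite[Theorem~4]{ElliottBirings} gives
(iii).  Proposition~\ref{prop:necessity} shows that (iii) implies (iv).

Assume (iv).  By \eqref{eq:unramified} and Theorem~\ref{thm:injective},
every $\theta_r$ is injective.  It is surjective at the int primes by
Proposition~\ref{prop:sufficiency}, and at all other maximal ideals by
Lemma~\ref{lem:denominators}.
\end{proof}

The criterion simplifies when $\Int$ commutes with localization, as it
does for local domains.

\begin{corollary}\label{cor:localizing}
Suppose that $B_\m=\Int(D_\m)$ for every int prime $\m$.  Then the
conditions of Theorems~\ref{thm:injective} and~\ref{thm:main} are all
equivalent.
\end{corollary}

\begin{proof}
Let $\m$ be an int prime with $\m D_\m=\pi D_\m$, where $\pi\in\m$, and
put $q=|D/\m|$.  Then $(X^q-X)/\pi\in\Int(D_\m)=B_\m$, which gives (U1).
Condition (U2) holds with $N=\m$.
\end{proof}

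\subsection{Right adjoints and torsion}

To pass from plethories to adjoints, we need to control torsion in $W(A)$.
The next lemma extends \cite[Theorem~15(8)]{ElliottBirings}, which treats
principal ideal domains with finite residue fields.  Its proof adapts the
familiar computation of $\delta(pz)$ in a $\delta$-ring.

\begin{lemma}\label{lem:torsion}
Suppose that $B$ is a plethory and that $\m$ is uniform with data
$(q,\pi,s)$.  Then multiplication by $\pi$ is injective on $W(A)_\m$ for
every $D$-algebra $A$.
\end{lemma}

\begin{proof}
For $h\in D[X]$, the natural operation $z\mapsto h(z)$ on $W$ is induced
by an endomorphism of $B$ that sends $X$ to $h$.  Since $B\subseteq K[X]$,
this endomorphism is $f\mapsto f\circ h$.  Thus $h(z)(f)=z(f\circ h)$.

Let $z\in W(A)$ satisfy $\pi z=0$.  With $\Phi$ as in \eqref{eq:fermat},
put $h=\Phi(\pi X)=s(\pi^{q-1}X^q-X)$, which lies in $D[X]$.  For all
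$f\in B$,
\[
 h(z)(f)=(\pi z)(f\circ\Phi)=f(\Phi(0))=f(0).
\]
Hence $h(z)$ is the zero element of $W(A)$.  Since $h(z)=-sz$, we obtain
$sz=0$, and the lemma follows.
\end{proof}

We can now answer part (iii) of Question~\ref{q:E}.

\begin{theorem}\label{thm:adjoint}
The ring $B$ represents a right adjoint of the inclusion of a full
subcategory of $D$-algebras if and only if every int prime is uniform.
\end{theorem}

\begin{proof}
Suppose that every int prime is uniform.  By Theorem~\ref{thm:main}, $W$
is a comonad with counit $\varepsilon$.  Let $\alpha,\beta:B\to W(A)$ be
homomorphisms that agree on $X$, and let $f\in B$.  The element
$z=\alpha(f)-\beta(f)$ is killed by every $a\in D$ with $af\in D[X]$.
Thus $z$ vanishes at each maximal ideal that is not an int prime.  At an
int prime, it is killed by a power of $\pi$ and so vanishes by
Lemma~\ref{lem:torsion}.  Hence $z=0$, and $\varepsilon_{W(A)}$ is
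injective.  This map is also split surjective, by the comonad axioms.
Therefore $W$ is an idempotent comonad, and it is right adjoint to the
inclusion of the full subcategory of algebras $A$ with $\varepsilon_A$
bijective.

Conversely, suppose that a lift of $W$ is such a right adjoint.  By
Yoneda's lemma, its counit has the form $\varepsilon'_A(z)=z(\xi)$ for
some $\xi\in B$.  A triangle identity shows that $W(\varepsilon'_B)$ is
surjective, so the identity of $B$ factors through $\varepsilon'_B$.  In
particular, $X=z(\xi)=\xi\circ z(X)$ for some $z\in W(B)$.  Both $\xi$ and
$z(X)$ then have degree one and are inverse under composition.  Thus
$f\mapsto f\circ\xi$ is an automorphism of $B$ taking $X$ to $\xi$.
Transporting the lift along this automorphism gives a compatible biring
structure, and Proposition~\ref{prop:necessity} applies.
\end{proof}

The same lemma settles part (iv).

\begin{corollary}\label{cor:torsionfree}
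The following conditions are equivalent.
\begin{enumerate}
\item $B$ is a plethory, and $W(A)$ and $B\odot_DA$ are torsion-free for
      every $D$-algebra $A$.
\item $D$ is almost Dedekind, and all its maximal ideals are uniform.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i).  If a nonzero prime $\p$ is not an int prime, then
$B_\p=D_\p[X]$.  For $A=D_\p/\p D_\p$ this gives $W(A)\cong A$, which has
torsion.  Hence every nonzero prime is an int prime, and so is maximal and
uniform.  Each $D_\m$ is then one-dimensional with principal maximal
ideal, that is, a discrete valuation ring.

Assume (ii).  Then $B$ is a plethory by Theorem~\ref{thm:main}, and every
$W(A)$ is torsion-free by Lemma~\ref{lem:torsion}.  The algebra
$A'=B\odot_DA$ carries an action of the plethory $B$ \cite[1.9--1.10]{BW}.
This action gives a $D$-algebra section $A'\to W(A')$ of
$\varepsilon_{A'}$, so $A'$ is torsion-free as well.
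\end{proof}

\section{Separating injectivity from surjectivity}\label{sec:examples}

The first construction shows that both parts of uniformity can fail over
an almost Dedekind domain.  The second has surjective maps $\theta_r$ and
an int prime that is not locally principal.

\subsection{A convergent sequence of discrete valuations}

Intersections along a convergent sequence of valuations were used by
Heinzer and Ohm \cite{HO}.  In the study of $\Int(D)$, related almost
Dedekind domains and the boundedness of their residue fields and
ramification appear in work of Gilmer, Chabert, and Loper
\cite{Gilmer,Chabert,Loper}.  We compute the maximal spectrum by the
method of \cite[Section~5]{Kim}, where the valuations likewise become
multiples of a limit valuation on each element.

Fix a prime $p$, integers $e_i\geq1$, and powers $q_i>1$ of $p$, for
$i\geq1$.  Let $K=\F_p(T,Y)$, and choose $\eta\in\F_p[[T]]$ transcendental
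over $\F_p(T)$.  The embedding $Y\mapsto\eta$ defines a discrete valuation
$v$ of $K$, with $v(T)=1$ and residue field $\F_p$.  For each $i$, choose
a generator $\omega_i$ of $\F_{q_i}^\times$, and embed $K$ in
$\F_{q_i}((\tau))$ by
\[
 T\longmapsto\tau^{e_i},\qquad
 Y\longmapsto\eta(\tau^{e_i})+\tau^{ie_i}(\omega_i+\tau).
\]
The closure of the image is a complete field containing $\omega_i+\tau$.
By Hensel's lemma it contains $\omega_i$, and hence $\tau$.  The induced
valuation $v_i$ therefore has value group $\Z$ and residue field
$\F_{q_i}$.

The image of $Y$ is congruent to $\eta$ modulo $T^i$.  Hence a nonzero
$f\in\F_p[T,Y]$ satisfies $v_i(f)=e_iv(f)$ for $i>v(f)$.  Taking
quotients, we obtain, for every $f\in K^\times$,
\begin{equation}\label{eq:limit}
 v_i(f)=e_iv(f)\qquad\text{for almost all }i.
\end{equation}
Let $V$ and $V_i$ be the valuation rings, and set
\begin{equation}\label{eq:D}
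 D=\bigcap_{i\geq1}V_i.
\end{equation}
Then $D\subseteq V$ by \eqref{eq:limit}.  Denote the centers of $V$ and
$V_i$ on $D$ by $M$ and $P_i$.

\begin{proposition}\label{prop:spectrum}
The domain \eqref{eq:D} is almost Dedekind with quotient field $K$.  Its
maximal ideals are $M$ and the principal ideals $P_i$, and $D_M=V$ and
$D_{P_i}=V_i$.
\end{proposition}

\begin{proof}
Fix $i$.  Choose $\eta_i\in\F_p[T]$ congruent to $\eta$ modulo $T^{i+1}$,
and put $z=(Y-\eta_i)/T^i$.  Then $v_j(z)$ is negative, zero, or positive
according as $j<i$, $j=i$, or $j>i$.  Therefore
\[
 b=z\big/\bigl(1-z^{q_i-1}+z^{2(q_i-1)}\bigr)
\]
satisfies $v_i(b)=0$, $v_j(b)>0$ for $j\ne i$, and $v(b)>0$.  Choose
$a\in K$ with $v_i(a)=1$.  After multiplying by a power of $b$, we may
assume that $a\in V$, so that $a\in V_j$ for almost all $j$.  Let $l$ be a
sufficiently large multiple of the order of $(V_i/a^2V_i)^\times$.  Then
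$x_i=1+(a-1)b^l$ satisfies $v_i(x_i)=1$ and $v_j(x_i)=0$ for $j\ne i$.
Hence $v(x_i)=0$ and $P_i=x_iD$.

By \eqref{eq:limit}, every $f\in K^\times$ is a unit of $D$ times
$T^{v(f)}\prod_ix_i^{n_i}$, with almost all $n_i$ zero.  The ideals $M$
and $P_i$ are maximal because their residue rings are finite domains.  An
element of $D\setminus M$ is a unit times a product of elements $x_i$, so
there are no other maximal ideals.  The same factorization gives $D_M=V$.
It also gives $D_{P_i}=V_i$, because $T/x_i^{e_i}$ and the $x_j$ with
$j\ne i$ lie in $D\setminus P_i$.
\end{proof}

The uniformity criterion can be read off from the two sequences.

\begin{theorem}\label{thm:sequence}
For the domain \eqref{eq:D}, the module $\Int(D)$ is locally free and
every $\theta_r$ is injective.  Moreover, $\Int(D)$ is a plethory if and
only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
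\item At least one of the sequences $(e_i)$ and $(q_i)$ is unbounded.
\item There is $q$ such that $q_i=q$ for infinitely many $i$, while
      $e_i=1$ and $\F_{q_i}\subseteq\F_q$ for almost all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:injective}.  Each $P_i$
is uniform with data $(q_i,x_i,1)$.  By Theorem~\ref{thm:main}, it
suffices to show that $M$ is an int prime exactly when (a) fails, and is
uniform exactly when (b) holds.

If both sequences are bounded, then $F_n^e/T\in B$ for suitable $n$ and
$e$, so $M$ is an int prime.  Conversely, let $c\notin V$ satisfy
$c\,\fa_n^e\subseteq D$.  For almost all $i$ we have $v_i(c)\leq-e_i$.  For
these $i$, the prime $P_i$ contains $\fa_n$.  Thus $q_i\leq n$, and
\eqref{eq:an} gives $e_i\leq e$.

If (b) holds, let $s$ be the product of the $x_i^{e_i}$ over the
exceptional indices.  Then $(q,T,s)$ satisfies (U1).  It satisfies (U2)
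because an element outside $M$ lies in only finitely many $P_i$.

Conversely, let $M$ be uniform with data $(q,\pi,s)$.  By (U2), $q$ is a
power of $p$.  Almost all $P_i$ contain $\pi$ but not $s$.  By (U1),
\eqref{eq:unramified}, and \eqref{eq:limit}, we get
$\F_{q_i}\subseteq\F_q$ and $e_iv(\pi)=1$ for almost all $i$.  Suppose
that $q_i=q$ for only finitely many $i$, and apply (U2) to the product of
the corresponding $x_i$.  Then $N=M$, so $q=p$.  This forces $q_i=q$ for
almost all $i$, a contradiction.
\end{proof}

For example, $\Int(D)$ is not a plethory if $e_i=2$ and $q_i=p$ for all
$i$, although it is one if $e_i=2^i$.  It also fails to be a plethory if
$e_i=1$ and $q_i$ alternates between $p^2$ and $p^3$, so absence of
ramification is not enough.  If $e_i=1$ and $q_i=p^2$ for all $i$, then
$D$ is polynomially composite, although $(X^p-X)/T$ lies in $\Int(D_M)$
and not in $\Int(D)_M$.

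\subsection{A pseudo-valuation domain}

Let $Z$ be an indeterminate, and let $V=\F_2(Z)+M$ be the valuation ring
of the field of Hahn series over $\F_2(Z)$ with rational exponents.  Put
$D=\F_2+M$.  This domain is integrally closed because $\F_2$ is
algebraically closed in $\F_2(Z)$.

\begin{proposition}\label{prop:pvd}
For $D=\F_2+M$, every $\theta_r$ is surjective.  However, $\theta_2$ is
not injective and $\Int(D)$ is not a plethory.
\end{proposition}

\begin{proof}
Let $G\in\Int(D^r)$.  For $a\in M$, the polynomial $G(aX_1,\dots,aX_r)$
maps $V^r$ into $V$.  Since $V/M$ is infinite, it has coefficients in $V$.
Letting the value of $a$ tend to zero, we find that $G$ has coefficients
in $V$.  Write
\[
 G=G_0+\sum_{i=1}^r(X_i^2-X_i)G_i,\qquad G_0,\dots,G_r\in V[X_1,\dots,X_r],
\]
with $G_0$ of degree at most one in each variable.  The coefficients of
$G_0$ are integer combinations of the values of $G$ on $\{0,1\}^r$, so
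they lie in $D$.  Also $c(X^2-X)\in B$ for every $c\in V$.  Hence $G$ lies
in the image of $\theta_r$.

The polynomial $Z(X^2-X)$ shows that $M$ is an int prime.  Since
$M=M^2\ne0$, it is not locally principal.  Now apply
Theorem~\ref{thm:injective}.
\end{proof}

In this example $f(X+Y)$ and $f(XY)$ lie in the image of $\theta_2$ for
every $f\in B$.  Thus that condition, which Elliott calls weak polynomial
compositeness, does not by itself produce a biring structure.

\section{Answers to Elliott's questions}\label{sec:answers}

We finish by stating the answers to Question~\ref{q:E} in one place.

\begin{theorem}\label{thm:answers}
Among integrally closed domains $D$ that are not fields, the following
assertions hold.
\begin{enumerate}
\item Each of statements \textup{(i)}, \textup{(ii)}, and \textup{(iii)}
      of Question~\ref{q:E} holds if and only if every int prime is
      uniform, and if and only if $\theta_2$ is bijective.
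\item Statement \textup{(iv)} holds if and only if $D$ is almost Dedekind
      and every maximal ideal is uniform.
\item $D$ belongs to $\Inj$ if and only if every int prime is locally
      principal.
\item The classes $\Inj$ and $\Surj$ are incomparable, and their
      intersection is $\Pleth$.
\item A domain need not belong to $\Pleth$ even if all its localizations
      at maximal ideals do.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) combines Theorems~\ref{thm:main} and~\ref{thm:adjoint}.
Assertions (ii) and (iii) are Corollary~\ref{cor:torsionfree} and
Theorem~\ref{thm:injective}.  The equality in (iv) is part of
Theorem~\ref{thm:main}.  The domain \eqref{eq:D} with $e_i=2$ and $q_i=p$
lies in $\Inj$ but not in $\Pleth$, and hence not in $\Surj$.
Proposition~\ref{prop:pvd} gives the opposite noninclusion.  Finally,
discrete valuation rings belong to $\Pleth$ by
Corollary~\ref{cor:localizing}, so the first of these two domains also
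proves (v).
\end{proof}

Injectivity of the maps $\theta_r$ is therefore decided by the local rings
at the int primes.  Bijectivity depends in addition on the ramification
indices and residue fields of the primes that accumulate there.

\end{document}
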